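\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\F}{\mathcal{F}}

\begin{document}
\title[Euler approximation without Kolmogorov equations]{Strong Euler
approximation for SDEs driven by stable processes: a proof without
Kolmogorov equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mikulevi\v{c}ius and Xu proved that an SDE with $\alpha$-stable noise,
$\alpha\in[1,2)$, a nondegenerate Lipschitz noise coefficient and a
$\beta$-H\"older drift, $\beta>1-\alpha/2$, has a unique strong solution,
which the Euler scheme approximates at the rate $n^{-\beta/\alpha}$ in $L_p$,
$p<\alpha$. A short self-contained proof is given of this result and of its
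counterpart for truncated noise. It uses no Kolmogorov equation and no
Schauder or heat kernel estimates, and it needs no regularity of the L\'evy
density.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $\alpha\in[1,2)$ and a filtered probability space
$(\Omega,\F,\mathbb{F}=(\F_t),\PP)$ with the usual conditions. Let $N(dt,dy)$
be an $\mathbb{F}$-Poisson measure on $[0,1]\times(\R^d\setminus\{0\})$ with
intensity $\nu(dy)dt$, where
\[
\nu(dy)=\rho(y)\frac{dy}{|y|^{d+\alpha}},
\]
and let $\tilde N$ be the compensated measure. The truncated and the full
driving processes are
\begin{align*}
L^0_t&=\int_0^t\int_{|y|\le1}y\,\tilde N(ds,dy),\\
L_t&=L^0_t+\int_0^t\int_{|y|>1}y\,N(ds,dy)
-1_{\alpha>1}\,t\int_{|y|>1}y\,\nu(dy).
\end{align*}
This note concerns the equation
\begin{equation}\label{sde}
X_t=x_0+\int_0^tb(X_s)\,ds+\int_0^tG(X_{s-})\,dL_s,\qquad t\in[0,1],
\end{equation}
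and its Euler scheme
\begin{equation}\label{euler}
X^n_t=x_0+\int_0^tb(X^n_{\pi_n(s)})\,ds+\int_0^tG(X^n_{\pi_n(s)})\,dL_s,
\end{equation}
where $\pi_n(s)=k/n$ for $k/n<s\le(k+1)/n$. When $L$ is replaced by $L^0$, we
write $Y,Y^n$ for $X,X^n$. The following assumption is in force throughout.

\medskip
\textbf{S}$(K,c_0)$. \emph{There are $K,c_0>0$ and $\beta\in(1-\alpha/2,1)$
such that}

(i) \emph{$\rho$ is measurable, $c_0\le\rho\le K$, and $\rho$ is even if
$\alpha=1$;}

(ii) \emph{$|b(x)|\le K$ and $|b(x)-b(x')|\le K|x-x'|^\beta$ for
$x,x'\in\R^d$;}

(iii) \emph{$|G(x)|\le K$, $|G(x)-G(x')|\le K|x-x'|$ and
$|\det G(x)|\ge c_0$ for $x,x'\in\R^d$.}
\medskip

In \cite{p}, pathwise uniqueness for (\ref{sde}) was proved for $G=I_d$ and
symmetric stable $L$. In \cite{pt}, a strong rate was found for additive
truncated noise. The two statements below are the main results of
Mikulevi\v{c}ius and Xu \cite[Propositions 1 and 2]{mx}. They assume in
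addition that $\rho$ is $0$-homogeneous and $\beta$-H\"older on the unit
sphere, which will not be needed here.

\begin{proposition}\label{main}
Under \textbf{S}$(K,c_0)$, equation (\ref{sde}) has a unique strong solution
$X$. For every $p\in(0,\alpha)$ and $n\ge1$,
\[
\E\Big[\sup_{t\le1}|X^n_t-X_t|^p\Big]\le Cn^{-p\beta/\alpha},
\qquad C=C(d,\alpha,\beta,K,c_0,p).
\]
\end{proposition}

In the truncated case all moments are available.

\begin{proposition}\label{trunc}
Under \textbf{S}$(K,c_0)$, the equation driven by $L^0$ has a unique strong
solution $Y$. For every $p>0$ and $n\ge1$,
\[
\E\Big[\sup_{t\le1}|Y^n_t-Y_t|^p\Big]\le C\,l_p(n),\qquad
l_p(n):=\begin{cases}
n^{-p\beta/\alpha}&\text{if }p<\alpha/\beta,\\
n^{-1}(1+\ln n)&\text{if }p=\alpha/\beta,\\
n^{-1}&\text{if }p>\alpha/\beta,
\end{cases}
\]
with $C=C(d,\alpha,\beta,K,c_0,p)$.
\end{proposition}

In \cite{mx}, the drift is removed by the It\^o--Tanaka trick. This rests on
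the Schauder theory of nonlocal parabolic equations with variable
coefficients, and it leaves seven terms to be estimated in several ranges of
$p$ and $\alpha$. In \cite{czz}, strong well-posedness was extended to all
$\alpha\in(0,2)$ and to a class of L\'evy measures containing ours, by solving
the Kolmogorov equation in Besov spaces. For additive noise, rates for wider
classes of L\'evy processes were obtained in \cite{ks} and \cite{lz}, again
from the Kolmogorov equation. In \cite{bdg}, also for additive noise, better
rates were obtained by stochastic sewing and a John--Nirenberg inequality. We
know of no earlier proof of Propositions \ref{main} and \ref{trunc} for
variable $G$ that avoids the regularity theory of the Kolmogorov equation.

The proof given here has three steps.
\begin{enumerate}
\item The difference $Z$ of two approximations solves a linear equation whose
coefficient $a_t$ is an average of the gradient of the mollified drift.
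Although $a_t$ is large, one Euler step with frozen coefficients shows that
$|\E[a_t|\F_s]|\le C(t-s)^{-\gamma}$ for some $\gamma<1/2$. The condition
$\beta>1-\alpha/2$ is used only here.
\item An integrating factor shows that such a coefficient is as harmless as a
bounded one. The ordinary Gronwall lemma then gives the rate, provided that
the noise has a moment of some order $q>\alpha$.
\item A change of measure, which thins out the large jumps, gives $L$ such a
moment. H\"older's inequality carries the estimate back with no loss in the
rate.
\end{enumerate}
A single estimate, Lemma \ref{cauchy}, thus yields existence, uniqueness and
the rate in both propositions. It\^o's formula enters only as the product
rule, and the only results quoted are the textbook facts in the Appendix.

Several of the ideas are borrowed. Freezing the coefficients on a short final
interval is the method of Fournier and Printems \cite{fp} for proving the
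existence of densities; it was developed for stable-like noise by Debussche
and Fournier \cite{df}. Treating the difference of two solutions as the
solution of a linear equation of Young type is familiar from regularization by
fractional noise, see \cite{cg,le,mm}. The dyadic telescoping in Lemma
\ref{factor} is a simple instance of the sewing arguments used there. The
stopping times in Lemma \ref{linear} resemble the greedy partitions of
\cite{cll}. The equivalence of stable and tempered laws is classical, see
\cite[Section 33]{sa}.

Section 2 fixes the notation and contains the estimates for the noise and for
linear equations. Propositions \ref{main} and \ref{trunc} are proved in
Section 3. The rates that \cite{mx} derives directly for Lipschitz drift and
degenerate noise are not revisited.

\section{Notation and Auxiliary Results}

\subsection{Notation}

We write $\E_s=\E[\,\cdot\,|\F_s]$ and $|f|_0=\sup_x|f(x)|$. Matrices carry
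the Hilbert--Schmidt product $\langle\cdot,\cdot\rangle$ and norm $|\cdot|$,
and $^*$ denotes transposition. Put $c_1=c_0K^{1-d}/2$. By
\textbf{S}$(K,c_0)$(iii), all singular values of $G(x)$ are at least $2c_1$.

Most of the work is done for an auxiliary driving process $M$ of the following
kind.

\medskip
\textbf{B}$(q)$. \emph{We have $q>\alpha$, and $M$ is a mean zero
$\mathbb{F}$-L\'evy process without Gaussian part. Its L\'evy measure $\mu$
equals $\nu$ on $\{|y|\le1\}$, satisfies $\int_{|y|>1}|y|^q\mu(dy)\le K$, and
is symmetric if $\alpha=1$.}
\medskip

This is assumed wherever $M$ appears. We denote by $U^n$ the scheme
(\ref{euler}) with $M$ in place of $L$. We also allow $n=\infty$: then
$U^\infty$ is any adapted c\`adl\`ag solution of (\ref{sde}) driven by $M$, if
there is one, and $U^\infty_{\pi_\infty(t)}$ means $U^\infty_{t-}$. For fixed
$t$, this equals $U^\infty_t$ a.s.

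Unless stated otherwise, the positive constants $C,c$ depend only on
$d,\alpha,\beta,K,c_0$ and the exponents $p,q,r,\eta$ in use. Note that
\begin{equation}\label{ell}
l_q(n)\ge\max\{n^{-1},n^{-q\beta/\alpha}\}.
\end{equation}

\subsection{Auxiliary Results}

\subsubsection{Moments of stochastic integrals and of the driving process}

\begin{lemma}\label{mom}
(i) For $r\in(\alpha,q]$ and every predictable matrix process $\sigma$,
\[
\E\sup_{t\le1}\Big|\int_0^t\sigma_s\,dM_s\Big|^r
\le C\,\E\int_0^1|\sigma_s|^rds.
\]
(ii) For $t\le1/n$ we have $\E|M_t|^{q\beta}\le C\,l_q(n)$.
\end{lemma}

\begin{proof}
(i) The integral $\int|y|^r\mu(dy)$ is bounded by $C$, and so is
$\int|y|^2\mu(dy)$ if $r>2$. Apply (\ref{bdg}) and H\"older's inequality.

(ii) If $q\beta>\alpha$, use (i). It remains to bound $\E|M_t|^r$ for
$r\le\alpha$. Let $\varepsilon=n^{-1/\alpha}$, and write $M=M'+M''$, where
$M'$ and $M''$ are the compensated sums of the jumps of size $\le\varepsilon$
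and $>\varepsilon$. Then
$\E|M'_t|^2\le Cn^{-1}\varepsilon^{2-\alpha}=C\varepsilon^2$, so
$\E|M'_t|^r\le Cn^{-r/\alpha}$. Next,
\[
\E|M''_t|^r\le\frac Cn\int_{|y|>\varepsilon}|y|^r\mu(dy)\le
\begin{cases}Cn^{-r/\alpha}&\text{if }r<\alpha,\\
Cn^{-1}(1+\ln n)&\text{if }r=\alpha.\end{cases}
\]
The first inequality holds for $r\ge1$ by (\ref{bdg}). It also holds for
$r<1=\alpha$, since then the compensator vanishes by symmetry and $|\cdot|^r$
is subadditive. For $r<1<\alpha$, the final bound follows from the case $r=1$
by Jensen's inequality.
\end{proof}

If $\sigma$ vanishes on $[0,s]$, then (i) holds with $\E_s$ in place of $\E$:
multiply $\sigma$ by the indicator of a set in $\F_s$. Since $b$ and $G$ are
bounded, Lemma \ref{mom} and (\ref{ell}) give the following.

\begin{corollary}\label{incr}
Let $n<\infty$ and $n\le m\le\infty$.

(i) For $r\in(\alpha,q]$ and $u,v\in[s,1]$, we have
$\E_s|U^m_u-U^m_v|^r\le C|u-v|$.

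(ii) For $t\in(0,1]$, the variable $e^m_t:=|U^m_t-U^m_{\pi_m(t)}|$ satisfies
\[
\E(e^m_t)^q+\E(e^m_t)^{q\beta}\le C\,l_q(n).
\]
\end{corollary}

\subsubsection{Dyadic decomposition of the drift}

Let $\varphi$ be a real Schwartz function whose Fourier transform equals $1$
for $|\xi|\le1$ and $0$ for $|\xi|\ge2$. Put $\varphi_k=2^{kd}\varphi(2^k\cdot)$,
\[
b_0=b*\varphi_0,\qquad b_k=b*(\varphi_k-\varphi_{k-1}),\quad k\ge1.
\]
The function $\varphi_k$ has integral one, and its derivatives have integral
zero. Hence the H\"older continuity of $b$ gives
\begin{equation}\label{lp}
\Big|b-\sum_{k=0}^Jb_k\Big|_0\le C2^{-J\beta},\qquad
|\nabla^ib_k|_0\le C2^{k(i-\beta)},\quad i=1,2.
\end{equation}
The noise averages $\nabla b_k$ out in a time slightly longer than
$2^{-k\alpha}$. A crude bound is enough.

\begin{lemma}\label{smooth}
Let $\eta\in(0,\alpha)$, $k\ge1$ and $\delta=2^{-k\eta}$. Let $\Sigma$ be a
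matrix with $|\Sigma|\le K$ and all singular values at least $c_1$. Then
\[
|\E\nabla b_k(x+\Sigma M_\delta)|\le C2^{-k},\qquad x\in\R^d.
\]
\end{lemma}

\begin{proof}
Let $\psi=\partial_j(\varphi_k-\varphi_{k-1})$ and
$g(x)=\E\psi(x+\Sigma M_\delta)$. Then
$\E\partial_jb_k(x+\Sigma M_\delta)=b*g(x)$, so it suffices to bound
$\int|g|$. For $|\xi|\ge1$ we have $|\Sigma^*\xi|\ge c_1|\xi|\ge c_1$, and
rescaling $y$ gives
\[
|\E e^{i\xi\cdot\Sigma M_\delta}|
\le\exp\Big\{-c_0\delta\int_{|y|\le1}
\frac{1-\cos(\Sigma^*\xi\cdot y)}{|y|^{d+\alpha}}\,dy\Big\}
\le e^{-c\delta|\xi|^\alpha}.
\]
The function $\hat\psi$ is bounded by $C2^k$ and supported in
$2^{k-1}\le|\xi|\le2^{k+1}$. By Fourier inversion,
\[
|g|_0\le C2^{k(d+1)}\exp\{-c2^{k(\alpha-\eta)}\}.
\]
Also $\int|x||g(x)|dx\le\int(|x|+K\E|M_\delta|)|\psi(x)|dx\le C2^k$.
Splitting at $|x|=4^k$, we get
$\int|g|\le C4^{kd}|g|_0+C2^{-k}\le C2^{-k}$.
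\end{proof}

\subsubsection{Linear equations with an oscillating coefficient}

Let $a_t$ be a bounded, adapted, right-continuous $d\times d$ matrix process.
Assume that for some constants $A>0$ and $\gamma\in(0,1/2)$,
\begin{equation}\label{osc}
|\E_sa_t|\le A(t-s)^{-\gamma}\quad\text{a.s.},\qquad 0\le s<t.
\end{equation}
Here we set $a_t=0$ and $\F_t=\F_1$ for $t\ge1$. In the next two lemmas the
constants may depend on $A$ and $\gamma$, but \emph{not on the bound for
$a$}. We first show that the integrating factor stays near the identity for a
while.

\begin{lemma}\label{factor}
There are $h_0,C>0$ such that for every bounded stopping time $\tau$, the
solution of $\Psi_t=I_d-\int_\tau^t\Psi_sa_s\,ds$, $t\ge\tau$, satisfies
\[
\E\Big[\sup_{\tau\le t\le\tau+h}|\Psi_t-I_d|^2\,\Big|\,\F_\tau\Big]
\le Ch^{2-2\gamma},\qquad 0<h\le h_0.
\]
\end{lemma}

\begin{proof}
By (\ref{osc}), $|\E[a_{\tau+t}|\F_{\tau+s}]|\le A(t-s)^{-\gamma}$ if $\tau$
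takes finitely many values. The same follows for any bounded $\tau$ by
approximation from above, as $a$ is bounded and right-continuous. So
(\ref{osc}) holds for the process $a_{\tau+t}$, the filtration $(\F_{\tau+t})$
and each measure $\PP(\cdot|B)$ with $B\in\F_\tau$, $\PP(B)>0$. It is
therefore enough to take $\tau=0$ and to bound the unconditional expectation.

Let $\kappa=1-\gamma>1/2$, let $\|\cdot\|$ be the norm of $L_2(\Omega)$, and
put
\[
H=\sup_{0\le s<t\le h}\frac{\|\Psi_t-\Psi_s\|}{(t-s)^\kappa},\qquad
S=\sup_{t\le h}\|\Psi_t\|\le\sqrt d+Hh^\kappa.
\]
Both are finite because $a$ is bounded. Fix $s$, and for $t\in[s,h]$ let
$\Gamma_t=\Psi_t^*(\Psi_t-\Psi_s)$. Then
\begin{equation}\label{energy}
\frac{d}{dt}|\Psi_t-\Psi_s|^2=-2\langle\Gamma_t,a_t\rangle
\quad\text{for a.e. }t.
\end{equation}
Since
$\Gamma_u-\Gamma_v=(\Psi_u-\Psi_v)^*(\Psi_u-\Psi_s)+\Psi_v^*(\Psi_u-\Psi_v)$,
we have $\E|\Gamma_u-\Gamma_v|\le3SH|u-v|^\kappa$. Let $t_j=t-2^{-j}(t-s)$.
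As $\Gamma_{t_0}=0$ and $\kappa>\gamma$,
\begin{align*}
|\E\langle\Gamma_t,a_t\rangle|
&=\Big|\sum_{j\ge1}
\E\langle\Gamma_{t_j}-\Gamma_{t_{j-1}},\E_{t_j}a_t\rangle\Big|\\
&\le3ASH\sum_{j\ge1}\big(2^{-j}(t-s)\big)^{\kappa-\gamma}
\le CSH(t-s)^{\kappa-\gamma}.
\end{align*}
Integrate (\ref{energy}) and use $1+\kappa-\gamma=2\kappa$. This gives
$H^2\le CSH$, so $H\le C(\sqrt d+Hh^\kappa)$. Hence $H\le C$ for $h\le h_0$,
if $h_0$ is small enough. Finally, by dyadic chaining,
\begin{align*}
\Big\|\sup_{t\le h}|\Psi_t-I_d|\Big\|
&\le\sum_{j\ge0}
\Big\|\max_{0\le i<2^j}|\Psi_{(i+1)2^{-j}h}-\Psi_{i2^{-j}h}|\Big\|\\
&\le\sum_{j\ge0}2^{j/2}H(2^{-j}h)^\kappa\le Ch^\kappa.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{linear}
Let $f$ be progressively measurable, $\sigma$ predictable, and $Z$ an adapted
c\`adl\`ag process with
\begin{equation}\label{lin}
Z_t=\int_0^t(a_sZ_s+f_s)\,ds+\int_0^t\sigma_s\,dM_s.
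\end{equation}
Then for every $T\in(0,1]$,
\[
\E\sup_{t\le T}|Z_t|^q\le C\mathcal{E},\qquad
\mathcal{E}:=\E\int_0^T(|f_t|^q+|\sigma_t|^q)\,dt.
\]
\end{lemma}

\begin{proof}
We restart the integrating factor whenever it moves away from $I_d$. Let
$\tau_0=0$, let $\Psi^i$ be the process of Lemma \ref{factor} started at
$\tau_i$, and let
\[
\tau_{i+1}=T\wedge\inf\{t\ge\tau_i:|\Psi^i_t-I_d|\ge1/2\}.
\]
As $a$ is bounded, $\tau_i=T$ for all large $i$. On $[\tau_i,\tau_{i+1}]$ the
operator norms of $\Psi^i_t$ and of its inverse are at most $2$, and by the
product rule
\[
\Psi^i_tZ_t=Z_{\tau_i}+\int_{\tau_i}^t\Psi^i_s(f_s\,ds+\sigma_s\,dM_s).
\]
Let $R_i$ be the supremum of the modulus of this integral over
$t\in[\tau_i,\tau_{i+1}]$. Then
\begin{equation}\label{piece}
\sup_{\tau_i\le t\le\tau_{i+1}}|Z_t|^q\le4^q(|Z_{\tau_i}|^q+R_i^q),
\qquad\sum_i\E R_i^q\le C\mathcal{E}.
\end{equation}
The second bound follows from H\"older's inequality and Lemma \ref{mom}(i),
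because the intervals $(\tau_i,\tau_{i+1}]$ are disjoint.

Each restart costs a factor $4^q$. We offset it with the weights
$w_i=e^{-\lambda\tau_i}1_{\tau_i<T}$, $\lambda>0$. If $\tau_{i+1}<T$, then
either $\tau_{i+1}>\tau_i+h$, or $|\Psi^i-I_d|$ reaches $1/2$ by time
$\tau_i+h$. By Lemma \ref{factor} and Chebyshev's inequality,
\[
\E[w_{i+1}|\F_{\tau_i}]\le(e^{-\lambda h}+Ch^{2-2\gamma})w_i
\le\tfrac12\,4^{-q}w_i,
\]
once we fix $h$ small and then $\lambda$ large. By (\ref{piece}), the numbers
$z_i=\E[w_i|Z_{\tau_i}|^q]$ satisfy $z_0=0$ and
$z_{i+1}\le z_i/2+4^q\E R_i^q$. Thus $\sum_iz_i\le C\mathcal{E}$, and
\[
\E\sup_{t\le T}|Z_t|^q\le4^q\sum_i(e^\lambda z_i+\E R_i^q)
\le C\mathcal{E}.\qedhere
\]
\end{proof}

\section{Proof of Main Results}

\subsection{Proof of Proposition \ref{main}}

We begin with the schemes driven by $M$. Fix $n<\infty$ and
$n\le m\le\infty$, and let $J$ be the integer with
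$2^J\le n^{1/\alpha}<2^{J+1}$. Put
\[
Z=U^n-U^m,\qquad W^\theta=\theta U^n+(1-\theta)U^m,\qquad
\chi(z)=(1-K|z|/c_1)^+,
\]
and define the bounded, adapted, right-continuous process
\begin{equation}\label{defa}
a_t=\chi(Z_t)\sum_{k=0}^J\int_0^1\nabla b_k(W^\theta_t)\,d\theta.
\end{equation}
The cutoff $\chi$ is needed because a convex combination of two distant values
of $G$ may be singular.

\begin{lemma}\label{aver}
The process (\ref{defa}) satisfies (\ref{osc}), with $A$ and
$\gamma\in(0,1/2)$ depending only on $d,\alpha,\beta,K,c_0,q$.
\end{lemma}

\begin{proof}
Choose $\eta\in(0,\alpha)$ and $r\in(\alpha,q]$ so close to $\alpha$ that
\begin{equation}\label{expo}
\gamma:=\frac{1-\beta}{\eta}<\frac12,\qquad
\eta\Big(1+\frac\beta r\Big)>2-\beta,\qquad
\frac{2\eta}{r}>2-\beta.
\end{equation}
This is possible: at $\eta=r=\alpha$, each of the first two inequalities says
that $\beta>1-\alpha/2$, and the third says that $\beta>0$. Fix
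$\theta\in[0,1]$ and $0\le s<t\le1$, and put
\[
\delta_k=2^{-k\eta},\qquad D_k=|\E_s[\chi(Z_t)\nabla b_k(W^\theta_t)]|.
\]
It suffices to show that $\sum_{k\le J}D_k\le C(t-s)^{-\gamma}$.

\emph{Estimate of $D_k$ for $2\delta_k>t-s$.} By (\ref{lp}),
$D_k\le C2^{k(1-\beta)}$. These $k$ satisfy $2^k<(2/(t-s))^{1/\eta}$, so
together they contribute at most $C(t-s)^{-\gamma}$.

\emph{Estimate of $D_k$ for $2\delta_k\le t-s$, $k\le J$.} Here $k\ge1$.
Write $\delta=\delta_k$ and $v=t-\delta$. Freezing the coefficients at time
$v$ replaces $W^\theta_t$ by $\hat W=x+\Sigma(M_t-M_v)$, where
\begin{align*}
x&=W^\theta_v+\delta[\theta b(U^n_v)+(1-\theta)b(U^m_v)],\\
\Sigma&=\theta G(U^n_v)+(1-\theta)G(U^m_v)
\end{align*}
are $\F_v$-measurable. If $\chi(Z_v)\neq0$, then
$|\Sigma-G(U^m_v)|\le K|Z_v|\le c_1$, so the singular values of $\Sigma$ are
at least $c_1$. As $M_t-M_v$ is independent of $\F_v$, Lemma \ref{smooth}
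gives
\begin{equation}\label{frozen}
|\E_v[\chi(Z_v)\nabla b_k(\hat W)]|\le C2^{-k}.
\end{equation}
The error $W^\theta_t-\hat W$ is a convex combination, over $j=n,m$, of
\[
\int_v^t[b(U^j_{\pi_j(u)})-b(U^j_v)]\,du
+\int_v^t[G(U^j_{\pi_j(u)})-G(U^j_v)]\,dM_u.
\]
Since $\delta\ge2^{-J\alpha}\ge1/n$, for $u\in(v,t]$ we have
$\pi_j(u)\in[v-\delta,v+\delta]\subseteq[s,t]$. So
$\E_s|U^j_{\pi_j(u)}-U^j_v|^r\le C\delta$ by Corollary \ref{incr}(i), and
likewise $\E_s|Z_t-Z_v|^r\le C\delta$. By Jensen's inequality and the
conditional form of Lemma \ref{mom}(i),
\[
\E_s|W^\theta_t-\hat W|\le C(\delta^{1+\beta/r}+\delta^{2/r}),\qquad
\E_s|\chi(Z_t)-\chi(Z_v)|\le C\delta^{1/r}.
\]
Together with (\ref{lp}) and (\ref{frozen}), this gives
\[
D_k\le C2^{-k}+C2^{k(2-\beta)}\big(\delta_k^{1+\beta/r}+\delta_k^{2/r}\big)
+C2^{k(1-\beta)}\delta_k^{1/r}.
\]
By (\ref{expo}), which also implies $\eta/r>1-\beta$, every term decays
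geometrically in $k$. So these $k$ contribute at most
$C\le C(t-s)^{-\gamma}$.
\end{proof}

\begin{lemma}\label{cauchy}
Let \textbf{B}$(q)$ hold, $n<\infty$ and $n\le m\le\infty$. Then
\[
\E\Big[\sup_{t\le1}|U^n_t-U^m_t|^q\Big]\le C\,l_q(n).
\]
\end{lemma}

\begin{proof}
The process $Z$ solves (\ref{lin}) with
\[
f_t=b(U^n_{\pi_n(t)})-b(U^m_{\pi_m(t)})-a_tZ_t,\qquad
\sigma_t=G(U^n_{\pi_n(t)})-G(U^m_{\pi_m(t)}).
\]
Let $\bar b=\sum_{k\le J}b_k$. Then
$a_tZ_t=\chi(Z_t)[\bar b(U^n_t)-\bar b(U^m_t)]$. Since
$|b-\bar b|_0\le Cn^{-\beta/\alpha}$ and $0\le1-\chi(z)\le C|z|$,
\begin{align*}
|f_t|&\le C\big(|Z_t|+(e^n_t)^\beta+(e^m_t)^\beta+n^{-\beta/\alpha}\big),\\
|\sigma_t|&\le K\big(|Z_t|+e^n_t+e^m_t\big).
\end{align*}
By Lemmas \ref{linear} and \ref{aver}, Corollary \ref{incr}(ii) and
(\ref{ell}),
\[
\E\sup_{t\le T}|Z_t|^q\le C\int_0^T\E|Z_t|^q\,dt+C\,l_q(n),\qquad T\le1.
\]
The left side is finite by Lemma \ref{mom}(i), as $b$ and $G$ are bounded.
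Gronwall's lemma completes the proof.
\end{proof}

\emph{Change of measure.} We now pass to $L$. Let $p\in(0,\alpha)$, fix
$q\in(\alpha,\alpha/\beta)$, and put
\[
\Pi=\prod_{t\le1}\big(1\vee|\Delta L_t|\big).
\]
By the exponential formula (\ref{expf}),
\[
\E\Pi^p=\exp\int_{|y|>1}(|y|^p-1)\,\nu(dy)\le C.
\]
Define an equivalent probability by $d\Q=\Pi^{p-q}\,d\PP/\E\Pi^{p-q}$. Under
$\Q$, the measure $N$ is an $\mathbb{F}$-Poisson measure with intensity
$\mu(dy)dt$, where
\[
\mu(dy)=(1\vee|y|)^{p-q}\,\nu(dy)
\]
(see the Appendix). This measure equals $\nu$ on the unit ball, is symmetric
if $\alpha=1$, and satisfies
\[
\int_{|y|>1}|y|^q\mu(dy)=\int_{|y|>1}|y|^p\nu(dy)\le C.
\]
Consequently, after enlarging $K$, the process $M_t=L_t-ty_0$, where
\[
y_0=\int_{|y|>1}y\,\mu(dy)-1_{\alpha>1}\int_{|y|>1}y\,\nu(dy),
\]
satisfies \textbf{B}$(q)$ under $\Q$. Equations (\ref{sde}) and (\ref{euler})
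are the equations driven by $M$ with the drift $b+Gy_0$, which is again
bounded and $\beta$-H\"older.

Let $\zeta=\sup_{t\le1}|X^n_t-X^m_t|$, where $n\le m\le\infty$ and $X^\infty$
stands for any solution of (\ref{sde}). Since $\Pi^{p-q}\le1$, Lemma
\ref{cauchy} gives
\[
\E[\zeta^q\Pi^{p-q}]\le\E^{\Q}\zeta^q\le Cn^{-q\beta/\alpha}.
\]
Now $\zeta^p=(\zeta^q\Pi^{p-q})^{p/q}(\Pi^p)^{1-p/q}$, so by H\"older's
inequality
\begin{equation}\label{final}
\E\Big[\sup_{t\le1}|X^n_t-X^m_t|^p\Big]
\le\big(\E[\zeta^q\Pi^{p-q}]\big)^{p/q}(\E\Pi^p)^{1-p/q}
\le Cn^{-p\beta/\alpha}.
\end{equation}

\emph{Existence of a solution.} By (\ref{final}) with $m<\infty$, a
subsequence of $X^n$ converges a.s., uniformly on $[0,1]$. The limit $X$ is
c\`adl\`ag and adapted to the augmented filtration of $L$. Since $\pi_n(t)<t$
and $\pi_n(t)\to t$, along this subsequence $X^n_{\pi_n(t)}\to X_{t-}$ for all
$t>0$. The coefficients are bounded and continuous, so dominated convergence
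applies to both integrals in (\ref{euler}). Thus $X$ is a strong solution of
(\ref{sde}).

\emph{Rate of convergence and uniqueness.} For $m=\infty$, (\ref{final}) is
the asserted rate. It holds for every $\mathbb{F}$-adapted solution, so each
of them is the limit of $X^n$ and coincides with $X$. \qed

\subsection{Proof of Proposition \ref{trunc}}

The process $M=L^0$ satisfies \textbf{B}$(q)$ for every $q>\alpha$. If
$p>\alpha$, apply Lemma \ref{cauchy} with $q=p$. If $p\le\alpha$, apply it
with some $q\in(\alpha,\alpha/\beta)$ and use Jensen's inequality. In both
cases,
\[
\E\Big[\sup_{t\le1}|Y^n_t-Y^m_t|^p\Big]\le C\,l_p(n),\qquad n\le m\le\infty.
\]
Existence, uniqueness and the rate follow from this exactly as they did from
(\ref{final}). \qed

\section{Appendix}

We state the standard facts of stochastic calculus that were used.

\emph{Moment inequality.} Let $\tilde N$ be a compensated
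$\mathbb{F}$-Poisson measure with intensity $\mu(dy)dt$, let $F$ be
predictable, and let $r\ge1$. Then, with $C=C(r,d)$,
\begin{equation}\label{bdg}
\begin{split}
\E\sup_{t\le1}\Big|\int_0^t\!\int F_s(y)\,\tilde N(ds,dy)\Big|^r
&\le C\,\E\int_0^1\!\int|F_s(y)|^r\mu(dy)ds\\
&\quad+C1_{r>2}\,\E\Big(\int_0^1\!\int|F_s(y)|^2\mu(dy)ds\Big)^{r/2}.
\end{split}
\end{equation}
For $r\le2$ this is the Burkholder--Davis--Gundy inequality combined with
$(\sum x_i^2)^{r/2}\le\sum|x_i|^r$. For $r>2$ it is Kunita's inequality
\cite[Theorem 4.4.23]{ap}.

\emph{Stochastic integrals.} An integral with respect to a semimartingale is
unchanged when $\PP$ is replaced by an equivalent measure. If uniformly
bounded predictable integrands converge pointwise, then their integrals
converge in probability, uniformly on $[0,1]$. See
\cite[Chapters II and IV]{pr}.

\emph{Exponential formula and thinning.} For $\phi\in L_1(\nu)$ with
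$\phi\ge-1$, and with the product taken over the jumps of $L$,
\begin{equation}\label{expf}
\E_s\prod_{s<u\le t}\big(1+\phi(\Delta L_u)\big)
=\exp\Big\{(t-s)\int\phi\,d\nu\Big\}.
\end{equation}
Let $g(y)=(1\vee|y|)^{p-q}$. By (\ref{expf}), the density process of the
measure $\Q$ of Section 3.1 is
$\exp\{t\int(1-g)\,d\nu\}\prod_{u\le t}g(\Delta L_u)$. For a Borel function
$f\ge0$ vanishing near the origin, (\ref{expf}) with $1+\phi=ge^{-f}$ then
gives
\[
\E^{\Q}\Big[\exp\Big\{-\sum_{s<u\le t}f(\Delta L_u)\Big\}\,\Big|\,\F_s\Big]
=\exp\Big\{(t-s)\int(e^{-f}-1)\,g\,d\nu\Big\}.
\]
This says that $N$ is, under $\Q$, an $\mathbb{F}$-Poisson measure with
intensity $g(y)\nu(dy)dt$. Since $g=1$ on the unit ball, $L^0$ is the
compensated sum of the small jumps under $\Q$ as well.

\begin{thebibliography}{99}

\bibitem{ap} D. Applebaum, \emph{L\'evy Processes and Stochastic Calculus},
2nd ed., Cambridge University Press, 2009.

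\bibitem{bdg} O. Butkovsky, K. Dareiotis and M. Gerencs\'er, Strong rate of
convergence of the Euler scheme for SDEs with irregular drift driven by L\'evy
noise, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 61 (2025);
arXiv:2204.12926.

\bibitem{cll} T. Cass, C. Litterer and T. Lyons, Integrability and tail
estimates for Gaussian rough differential equations, \emph{Ann. Probab.} 41
(2013).

\bibitem{cg} R. Catellier and M. Gubinelli, Averaging along irregular curves
and regularisation of ODEs, \emph{Stochastic Process. Appl.} 126 (2016).

\bibitem{czz} Z.-Q. Chen, X. Zhang and G. Zhao, Well-posedness of
supercritical SDE driven by L\'evy processes with irregular drifts,
arXiv:1709.04632.

\bibitem{df} A. Debussche and N. Fournier, Existence of densities for
stable-like driven SDE's with H\"older continuous coefficients, \emph{J.
Funct. Anal.} 264 (2013).

\bibitem{fp} N. Fournier and J. Printems, Absolute continuity for some
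one-dimensional processes, \emph{Bernoulli} 16 (2010).

\bibitem{ks} F. K\"uhn and R. L. Schilling, Strong convergence of the
Euler--Maruyama approximation for a class of L\'evy-driven SDEs,
\emph{Stochastic Process. Appl.} 129 (2019); arXiv:1709.03350.

\bibitem{le} K. L\^e, A stochastic sewing lemma and applications,
\emph{Electron. J. Probab.} 25 (2020).

\bibitem{lz} Y. Li and G. Zhao, Euler--Maruyama scheme for SDE driven by
L\'evy process with H\"older drift, arXiv:2304.13952.

\bibitem{mm} T. Matsuda and A. Mayorcas, Pathwise uniqueness for
multiplicative Young and rough differential equations driven by fractional
Brownian motion, arXiv:2312.06473.

\bibitem{pt} O. Menoukeu Pamen and D. Taguchi, Strong rate of convergence for
the Euler--Maruyama approximation of SDEs with H\"older continuous drift
coefficient, \emph{Stochastic Process. Appl.} 127 (2017); arXiv:1508.07513.

\bibitem{mx} R. Mikulevi\v{c}ius and F. Xu, On the rate of convergence of
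strong Euler approximation for SDEs driven by L\'evy processes,
\emph{Stochastics} 90 (2018), 569--604; arXiv:1608.02303.

\bibitem{p} E. Priola, Pathwise uniqueness for singular SDEs driven by stable
processes, \emph{Osaka J. Math.} 49 (2012), 421--447.

\bibitem{pr} P. Protter, \emph{Stochastic Integration and Differential
Equations}, 2nd ed., Springer, 2004.

\bibitem{sa} K. Sato, \emph{L\'evy Processes and Infinitely Divisible
Distributions}, Cambridge University Press, 1999.

\end{thebibliography}

\end{document}
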